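\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\bP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\vphi}{\varphi}
\newcommand{\im}{\operatorname{Im}}

\title{Degree Growth of Iterates of Curves: an Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short algebraic proof of the theorem of Saleh and Yap on the
bidegrees of the images of an ample irreducible curve
$C\subset\bP^1\times\bP^1$ under the iterates of a product polynomial map
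$(f,g)$. The theorem says that these bidegrees grow at the largest possible
rate unless $C$ is preperiodic under some $(f^a,g^b)$, or $f$ and $g$ are
exceptional and $C$ is weakly special.

The proof uses only the Riemann--Hurwitz formula and comparison of
coefficients in formal B\"ottcher series. It needs neither Julia sets nor the
classification of invariant or bialgebraic curves.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Main Result}
Let $f,g\in\C[z]$ have degrees $d,e\ge2$, and let $\vphi=(f,g)$ act on
$\bP^1\times\bP^1$. Let $C$ be an irreducible curve which is ample, that is,
neither horizontal nor vertical. The degree of the cycle $(\vphi^n)_*[C]$
grows like the $n$th power of the first dynamical degree $\max\{d,e\}$. The
curve $\vphi^n(C)$ itself may have much smaller degree, since $\vphi^n$ may be
far from injective on $C$. Saleh and Yap \cite{SY26} proved that this happens
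only for special curves.

Let $T_d$ be the Chebyshev polynomial, $T_d(z+z^{-1})=z^d+z^{-d}$. We call $f$
\emph{exceptional} if $f=\sigma\circ z^d\circ\sigma^{-1}$ or
$f=\sigma\circ(\pm T_d)\circ\sigma^{-1}$ with $\sigma$ affine. In these two
cases we put, respectively,
\begin{equation}\label{eq:exc}
\Psi_f(z)=\sigma(z)\qquad\text{or}\qquad
\Psi_f(z)=\sigma(z/\gamma+\gamma/z),\quad\text{where }\gamma^{d-1}=\pm1,
\end{equation}
so that $f(\Psi_f(z))=\Psi_f(z^d)$. If $f$ and $g$ are both exceptional, then
$\pi=(\Psi_f,\Psi_g)$ is a morphism $\Gm^2\to\A^2$. In this case, following
\cite[Definition 1.7]{MS25}, the ample curve $C$ is \emph{weakly
$(f,g)$-special} if it is $\vphi$-preperiodic, or if $C\cap\im\pi=\pi(Z)$ for
a coset $Z$ of a one-dimensional subtorus.

Our purpose is to give an elementary proof of the following theorem.

\begin{theorem}[{\cite[Theorem 1.1]{SY26}}]\label{thm:main}
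Let $f,g\in\C[z]$ have degrees $d,e\ge2$, let $C\subset\bP^1\times\bP^1$ be an
ample irreducible curve, and write $(a_n,b_n)$ for the bidegree of
$\vphi^n(C)$, $n\ge0$. Suppose that either
\begin{enumerate}
\item $f$ is not exceptional, and there are no $a,b\ge1$ for which $C$ is
$(f^a,g^b)$-preperiodic; or
\item $f$ and $g$ are exceptional, and $C$ is not weakly $(f,g)$-special.
\end{enumerate}
Then, for some integer $M\ge1$ and all large $n$,
\[
(a_n,b_n)=\frac1M\,(e^na_0,\,d^nb_0).
\]
\end{theorem}

\begin{example}
Let $\vphi=(-T_3,z^3)$ and $C_\theta=\{x=\theta y+(\theta y)^{-1}\}$. Then
$\vphi(C_\theta)=C_{-\theta^3}$, so the curve $C_2$ has infinitely many forward
images, all of bidegree $(1,2)$. This is why cosets are excluded in (2), and
why $-T_d$ is counted as exceptional, as it is in \cite{MS25,Sal26}.
\end{example}

\begin{remark}
Saleh and Yap combine Theorem \ref{thm:main} with height and multiplicity
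estimates to obtain a theorem on likely intersections
\cite[Theorem 1.7]{SY26}. We do not revisit that application.
\end{remark}

\subsection{B\"ottcher Coordinates and Degree Growth of Curves}
We keep two ideas from \cite{SY26}. The theorem is equivalent to the
boundedness of $D_n=\deg(\vphi^n|_C)$; and if $D_n$ is unbounded, then a
branch of a forward image of $C$ is monomial in B\"ottcher coordinates. The
hard part of the original proof is to show that any algebraic curve with such
a branch is preperiodic when $f$ is not exceptional
\cite[Theorem 3.1]{SY26}. That step rests on Schmidt's results on rotations of
B\"ottcher coordinates \cite{Sch23}, on Saleh's classification of bialgebraic
sets \cite{Sal26}, which involves local connectivity and symmetries of Julia
sets, and on the Medvedev--Scanlon classification of invariant curves
\cite{MS14}. Nguyen \cite{Ngu15} had earlier used \cite{MS14} to study such
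relations when the monomials have suitable roots of unity as coefficients.

We neither use nor reprove this general transcendence theorem. Instead we first
apply the Riemann--Hurwitz formula, which shows that if $D_n$ is unbounded then
the affine part of $\vphi^n(C)$ eventually has normalization $\A^1$ or $\Gm$.
The case of $\Gm$ forces $f$ and $g$ to be exceptional. In the case of $\A^1$,
the two B\"ottcher series lie in a single polynomial ring $\C[t]$. Such a ring
has no non-zero element vanishing at infinity, and this one observation
replaces the three results above.

Several ingredients have precedents. The dichotomy between one and two places
at infinity is familiar for invariant curves; see the treatment of intertwined
polynomials in \cite{FG22}. Lemma \ref{lem:common} is a formal analogue of an
argument of Pakovich \cite[proof of Theorem 1]{Pak08}, with Faber polynomials
in place of polynomials of least deviation. Lemma \ref{lem:alg} is due to
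Becker and Bergweiler \cite{BB93}. Lemma \ref{lem:dep} is a variant of the
theorem of Julia \cite{Jul22} and Ritt \cite{Rit23} that commuting
non-exceptional polynomials have multiplicatively dependent degrees. We prove
all three lemmas directly.

\subsection{Outline of the paper}
Section \ref{sec:prelim} fixes notation and states the two textbook facts that
we use. Section \ref{sec:bottcher} treats pairs of B\"ottcher series lying in a
common polynomial ring. Section \ref{sec:degree} produces such a pair from a
curve with $D_n$ unbounded and proves Theorem \ref{thm:main}.

\section{Preliminaries on Laurent Series and Affine Curves}\label{sec:prelim}

\subsection{Laurent series}
Let $K=\C((1/z))$. The \emph{degree} of $u\in K$ is the largest exponent
occurring in it, with $\deg0=-\infty$, and $O(z^k)$ denotes a series of degree
at most $k$. If $\deg v\ge1$, the substitution $u\mapsto u(v)$ is a field
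embedding $K\to K$ which multiplies degrees by $\deg v$. It is an automorphism
if $\deg v=1$. A monic series $u$ of degree $k\ge1$ has a unique monic $k$th
root $u^{1/k}$.

A pair $(x,y)$ of non-constant series \emph{parametrizes} an irreducible curve
if it satisfies the affine equation of that curve. A pair parametrizes at most
one curve. For $q\ge1$, the pair $(x(z^q),y(z^q))$ parametrizes $C$ if and
only if $(x,y)$ does.

\begin{fact}[B\"ottcher; {\cite[Theorem 9.1]{Mil99}}]
For every polynomial $f$ of degree $d\ge2$ there are series $\Psi_f,\Phi_f\in K$
of degree one, inverse to each other under composition, such that
\[
f(\Psi_f(z))=\Psi_f(z^d),\qquad \Phi_f(f(z))=\Phi_f(z)^d .
\]
\end{fact}

We fix such series for $f$ and $g$, using \eqref{eq:exc} for an exceptional
polynomial.

The \emph{polynomial part} of a series is the sum of its terms with
non-negative exponent. The next lemma is the usual construction of Faber
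polynomials.

\begin{lemma}\label{lem:faber}
\leavevmode
\begin{enumerate}
\item[(a)] If $t\in K$ has positive degree, then two elements of $\C[t]$ with
the same polynomial part are equal.
\item[(b)] If $x=\Psi(z^k)$ with $\deg\Psi=1$ and $k\ge1$, then every element
of $\C[z^k]$ is the polynomial part of an element of $\C[x]$.
\end{enumerate}
\end{lemma}

\begin{proof}
A non-zero element of $\C[t]$ has non-negative degree, which gives (a). The
polynomial parts of $1,x,x^2,\dots$ lie in $\C[z^k]$ and have degrees
$0,k,2k,\dots$, so they form a basis of $\C[z^k]$. This gives (b).
\end{proof}

\subsection{Affine curves}
If $U$ is a smooth irreducible projective curve of genus $\mathfrak g$ with
$s\ge1$ points removed, put $\chi(U)=2-2\mathfrak g-s$. Thus $\chi(U)\ge0$ if
and only if $U$ is isomorphic to $\A^1$ or $\Gm$.

\begin{fact}[Riemann--Hurwitz]\label{fact:RH}
If $U\to V$ is a finite morphism of degree $D$ between smooth irreducible
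affine curves over $\C$, then $\chi(U)\le D\,\chi(V)$.
\end{fact}

\section{B\"ottcher Coordinates in a Common Polynomial Ring}\label{sec:bottcher}

In this section we prove the only case of \cite[Theorem 3.1]{SY26} that we
shall need.

\begin{theorem}\label{thm:bottcher}
Suppose that $f$ is not exceptional. Let $k,l\ge1$ and $\theta\in\C^*$, and
suppose that
\[
x=\Psi_f(z^k)\qquad\text{and}\qquad y=\Psi_g(\theta z^l)
\]
both lie in $\C[t]$, for some $t\in K$ of positive degree. Then the curve
parametrized by $(x,y)$ is preperiodic under $(f^a,g^b)$ for some $a,b\ge1$.
\end{theorem}

As in \cite{SY26}, we show that $\theta$ is a root of unity and that $d$ and
$e$ have a common power. Both facts will come from a polynomial ring that is
stable under two monomial substitutions. We start with the lemma through which
the hypothesis on $f$ enters.

\begin{lemma}[\cite{BB93}]\label{lem:alg}
Let $f$ be any polynomial of degree $d\ge2$. If $\Psi_f$ is algebraic over
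$\C(z)$, then $f$ is exceptional.
\end{lemma}

\begin{proof}
The curve in $\Gm\times\A^1$ with coordinate ring $\C[z^{\pm1},\Psi_f]$ is
mapped to itself by the finite map $(z^d,f)$. The induced self-map $h$ of its
normalization $U$ satisfies $z\circ h=z^d$, so it has degree $d$. Hence
$\chi(U)\le d\chi(U)$, that is, $\chi(U)\ge0$. Since $z$ is a non-constant unit
on $U$, we have $U\simeq\Gm$ and $z=\tau^j$ for some coordinate $\tau$ and some
$j\ge1$. As $\tau\in\C(z,\Psi_f)\subset K$, comparing degrees gives $j=1$. So
$\Psi_f$ is a Laurent polynomial.

If $\Psi_f$ has no pole at $0$, then it is affine and conjugates $z^d$ to $f$.
Suppose that it has a pole of order $\nu\ge1$ at $0$. The series
$u=\Phi_f(\Psi_f(1/z))$ has degree $\nu$ and satisfies $u(z)^d=u(z^d)$. Write
$u=\lambda z^\nu(1+\varepsilon)$ with $\deg\varepsilon<0$. Then
$(1+\varepsilon)^d-1=\varepsilon(z^d)$, so $\deg\varepsilon=d\deg\varepsilon$
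and $\varepsilon=0$. Therefore $\Psi_f(1/z)=\Psi_f(\lambda z^\nu)$. The lowest
exponents on the two sides are $-1$ and $-\nu^2$, so $\nu=1$, and
$\Psi_f=\sigma(z/\gamma+\gamma/z)$ for some affine $\sigma$ and some
$\gamma\in\C^*$. Now $F=\sigma^{-1}\circ f\circ\sigma$ satisfies
$F(z+z^{-1})=\gamma^{d-1}z^d+\gamma^{1-d}z^{-d}$. Invariance under
$z\mapsto1/z$ gives $\gamma^{d-1}=\pm1$, whence $F=\pm T_d$.
\end{proof}

For the rest of the section we work under the hypotheses of Theorem
\ref{thm:bottcher}. Put $N=\operatorname{lcm}(k,l)$ and
$\eta=\theta^{(e-1)N/l}$.

\begin{lemma}\label{lem:common}
There is a series
\begin{equation}\label{eq:P}
P=\sum_{i\le1}p_iz^i=z+cz^{-1}+p_{-m}z^{-m}+O(z^{-m-1}),
\qquad m\ge2,\quad p_{-m}\ne0,
\end{equation}
with $c\in\C$ possibly zero, such that the ring $R=\C[P]$ is stable under the
substitutions $z\mapsto z^d$ and $z\mapsto\eta z^e$.
\end{lemma}

\begin{proof}
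By Lemma \ref{lem:faber}(b) there are polynomials $A,B$ such that $A(x)$ and
$B(y)$ both have polynomial part $z^N$. Both series lie in $\C[t]$, so they are
equal by Lemma \ref{lem:faber}(a). Every exponent in their common value $Q$ is
divisible by $k$ and by $l$. Hence
\[
Q=A(x)=B(y)=P(z^N)\qquad\text{with } P=z+O(z^{-1}).
\]
If $P$ were a Laurent polynomial, the relation $A(\Psi_f(z))=P(z^{N/k})$ would
contradict Lemma \ref{lem:alg}. So $P$ has the form \eqref{eq:P}.

Choose $\lambda$ with $\lambda^l=\theta^{e-1}$, so that $\lambda^N=\eta$. Then
$x(z^d)=f(x)$ and $y(\lambda z^e)=g(y)$. It follows that
\[
Q(z^d)=A(f(x))\qquad\text{and}\qquad Q(\lambda z^e)=B(g(y))
\]
lie in $\C[t]$. Their polynomial parts are $z^{dN}$ and $\eta z^{eN}$. By Lemma
\ref{lem:faber}(b), these are also the polynomial parts of two elements of
$\C[Q]\subset\C[t]$. By Lemma \ref{lem:faber}(a), then, $Q(z^d)$ and
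$Q(\lambda z^e)$ lie in $\C[Q]$. Writing $z$ in place of $z^N$, we obtain
$P(z^d),P(\eta z^e)\in\C[P]$.
\end{proof}

\begin{lemma}\label{lem:root}
The constant $\theta$ is a root of unity.
\end{lemma}

\begin{proof}
Applying the two substitutions to $P$ in the two possible orders, we find that
$R$ contains $\eta^{-1}P(\eta z^{de})$ and $\eta^{-d}P(\eta^dz^{de})$. Both
have polynomial part $z^{de}$, so they are equal. Their coefficients of
$z^{-mde}$ give $\eta^{-(m+1)}=\eta^{-d(m+1)}$. Thus $\eta$ is a root of unity,
and so is $\theta$.
\end{proof}

If $d$ and $e$ have no common power, they have powers whose ratio is close to
$1$. The next proof uses a Wronskian to turn these into an element of $R$ that
is close to a series $w+w^{-1}$, with $w$ a monomial, but not equal to it.

\begin{lemma}\label{lem:dep}
There are $a,b\ge1$ with $d^a=e^b$.
\end{lemma}

\begin{proof}
Suppose not. Then $\log_d e$ is irrational, so its positive multiples are dense
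modulo $1$, and we can choose $r=d^a$ and $s=e^b$ such that
\[
0<\delta:=s-r<\frac r{2d}.
\]
Put $L=(m-1)r-\delta$. Since $m\ge2$, we have
\begin{equation}\label{eq:L}
L>(2d-1)\delta .
\end{equation}
By Lemma \ref{lem:common}, the ring $R$ contains $u=P(z^r)$ and
$v=P(\mu z^s)$ for some $\mu\in\C^*$. Let $\partial$ be the derivation
$\partial u=zu'$ of $K$. Every polynomial has an antiderivative, so
$\partial R=R\,\partial P$ is an $R$-module. Hence there is $H\in R$ with
\[
\partial H=\frac{u\,\partial v}{s}-\frac{v\,\partial u}{r}
=\sum_{i,j\le1}(j-i)\,p_ip_j\,\mu^j\,z^{(i+j)r+j\delta}.
\]
Put $w=\mu z^\delta$. The pairs $(i,j)=(-1,1)$ and $(1,-1)$ contribute
$2c(w-w^{-1})$. In every other non-zero term one of the indices is at most
$-m$. For such a term $i+j\le1-m$ and $j\le1$, so the exponent is at most $-L$,
with equality exactly when $(i,j)=(-m,1)$. That pair has coefficient
$(m+1)p_{-m}\mu\ne0$. Integrating, and subtracting a constant from $H$, we get
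\[
H=\frac{2c}{\delta}\,(w+w^{-1})+E,\qquad \deg E=-L .
\]
Since $R$ has no non-zero element of negative degree, $c\neq0$. After rescaling
$H$ and $E$ we may therefore write $H=w+w^{-1}+E$.

Now $R$ contains the two series
\begin{align*}
T_d(H)&=w^d+w^{-d}+E_1, & \deg E_1&=(d-1)\delta-L,\\
\mu^{d-1}H(z^d)&=w^d+\mu^{2d-2}w^{-d}+E_2, & \deg E_2&=-dL.
\end{align*}
Here $E_1=T_d(w+w^{-1}+E)-T_d(w+w^{-1})$ has the same leading term as
$d\,w^{d-1}E$, and $E_2=\mu^{d-1}E(z^d)$. By \eqref{eq:L},
\[
-dL<(d-1)\delta-L<-d\delta .
\]
So both series have polynomial part $w^d$, while the exponent $(d-1)\delta-L$
occurs in the first and not in the second. This contradicts Lemma
\ref{lem:faber}(a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bottcher}]
Let $q=d^a=e^b$ be given by Lemma \ref{lem:dep}, and let $C$ be the curve
parametrized by $(x,y)$. The curve $(f^a,g^b)^n(C)$ is parametrized by
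$\bigl(\Psi_f(z^{kq^n}),\Psi_g(\theta^{q^n}z^{lq^n})\bigr)$, and hence by
$\bigl(\Psi_f(z^{k}),\Psi_g(\theta^{q^n}z^{l})\bigr)$. By Lemma \ref{lem:root},
the last pair takes only finitely many values as $n$ varies. So $C$ has finite
orbit under $(f^a,g^b)$.
\end{proof}

\section{Degree Growth for \texorpdfstring{$\vphi^n(C)$}{the Iterates of C}}
\label{sec:degree}

Let $C$ be an ample irreducible curve. Put $C_n=\vphi^n(C)$, and let $D_n$ be
the degree of $\vphi^n\colon C\to C_n$. The bidegree $(a_n,b_n)$ consists of
the degrees in $x$ and in $y$ of the equation of $C_n$. Equivalently, the
projections $\mathrm{pr}_1$ and $\mathrm{pr}_2$ have degrees $b_n$ and $a_n$ on
$C_n$, respectively.

\begin{lemma}\label{lem:bidegree}
For all $n$ we have $D_n\cdot(a_n,b_n)=(e^na_0,d^nb_0)$, and $D_n$ divides
$D_{n+1}$.
\end{lemma}

\begin{proof}
Take degrees on $C$ in the identities
$\mathrm{pr}_2\circ\vphi^n=g^n\circ\mathrm{pr}_2$,
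$\mathrm{pr}_1\circ\vphi^n=f^n\circ\mathrm{pr}_1$ and
$\vphi^{n+1}=\vphi\circ\vphi^n$.
\end{proof}

It remains to understand the case $D_n\to\infty$. The next lemma recovers a
B\"ottcher coordinate from right composition factors of growing degree. The
series $w$ that it produces depends only on those factors, so the same $w$ will
serve for both $f$ and $g$. We work here in $\C((1/t))$, with $t$ an
indeterminate.

\begin{lemma}\label{lem:limit}
Let $h_n\in\C[t]$ be monic polynomials of degrees $D_n\to\infty$. Suppose that
$x\in\C((1/t))$ has degree $k\ge1$ and that $f^n(x)\in\C[h_n^{\pm1}]$ for all
$n$. Then $h_n^{1/D_n}$ converges coefficientwise to a monic series $w$ of
degree one, and $x=\Psi_f(\alpha w^k)$ for some $\alpha\in\C^*$.
\end{lemma}

\begin{proof}
Write $\Phi_f(x)=\alpha w^k$ with $w$ monic of degree one. We must show that
$h_n^{1/D_n}\to w$. We have $f^n(x)=X(h_n)$ for a Laurent polynomial $X$ of
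degree $j=kd^n/D_n\ge1$. Hence
\[
(\alpha w^k)^{d^n}=\Phi_f(f^n(x))=(\Phi_f\circ X)(h_n),
\]
where the series $\Phi_f\circ X$ has degree $j$. Dividing by leading
coefficients gives $w^{jD_n}=h_n^j\,(1+O(t^{-D_n}))$. Taking monic roots gives
$w=h_n^{1/D_n}(1+O(t^{-D_n}))$, and the lemma follows.
\end{proof}

\begin{proposition}\label{prop:param}
Suppose that $D_n\to\infty$. Then some $C_{n_0}$ is parametrized by a pair
\[
\bigl(\Psi_f(z^k),\,\Psi_g(\theta z^l)\bigr),\qquad\theta\in\C^*,
\]
where either
\begin{enumerate}
\item[(i)] $k,l\ge1$, and both series lie in $\C[t]$ for some $t\in K$ of
degree one; or
\item[(ii)] $k,l$ are non-zero integers, and $\Psi_f,\Psi_g$ are Laurent
polynomials.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $U_n$ be the normalization of $C_n\cap\A^2$. Since $\vphi$ is a finite
self-map of $\A^2$, it induces finite morphisms $U_n\to U_{n+1}$, and the
composite $U_0\to U_n$ has degree $D_n$. By Fact \ref{fact:RH},
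\[
\chi(U_n)\ge\chi(U_0)/D_n>-1
\]
for large $n$, and then $U_n$ is isomorphic to $\A^1$ or $\Gm$. There is no
non-constant morphism $\A^1\to\Gm$, so the type of $U_n$ is eventually
constant. Replace $C$ by a forward image; the new degrees $D_n$ still tend to
infinity. We may thus assume that all the $U_n$ have the same type. Let $t$ be
a coordinate on $U_0$, and let $x,y$ be the pullbacks to $U_0$ of the
coordinates of $\A^2$. They are non-constant because $C$ is ample, and
$f^n(x),g^n(y)$ are pullbacks of regular functions on $U_n$.

\textbf{Case 1:} $U_n\simeq\A^1$ for all $n$. Then $x,y\in\C[t]$ have degrees
$k,l\ge1$. In a suitable coordinate on $U_n$, the map $U_0\to U_n$ is a monic
polynomial $h_n$ of degree $D_n$, and $f^n(x),g^n(y)\in\C[h_n]$. Lemma
\ref{lem:limit}, applied to $(f,x)$ and to $(g,y)$, gives
\begin{equation}\label{eq:xy}
x=\Psi_f(\alpha w^k),\qquad y=\Psi_g(\beta w^l),\qquad\alpha,\beta\in\C^*,
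\end{equation}
with the same series $w=\lim h_n^{1/D_n}$.

\textbf{Case 2:} $U_n\simeq\Gm$ for all $n$. In a suitable coordinate on $U_n$,
the map $U_0\to U_n$ is $t\mapsto t^{D_n}$, so
$f^n(x),g^n(y)\in\C[t^{\pm D_n}]$. The Laurent polynomial $x$ has positive
degree in at least one of the variables $t$ and $1/t$. Apply Lemma
\ref{lem:limit} in that variable, with $h_n$ its $D_n$th power, and do the same
for $y$. This gives \eqref{eq:xy} with $w=t$ and non-zero integers $k,l$. Since
$x$ and $y$ have finitely many terms, so do $\Psi_f$ and $\Psi_g$.

In both cases put $z=\kappa w$, where $\kappa^k=\alpha$, and
$\theta=\beta\kappa^{-l}$. Then $t$ is a series of degree one in $z$, and
\eqref{eq:xy} is the required parametrization.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $D_n$ is bounded, then by Lemma \ref{lem:bidegree} it is eventually equal to
a constant $M$, and the formula for $(a_n,b_n)$ holds. Otherwise
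$D_n\to\infty$. We take $C_{n_0}$ as in Proposition \ref{prop:param} and show
that neither (1) nor (2) can hold.

Suppose that $f$ is not exceptional. Lemma \ref{lem:alg} rules out alternative
(ii). So Theorem \ref{thm:bottcher} applies, and $C_{n_0}$ is preperiodic under
some $\psi=(f^a,g^b)$. Since $\psi$ commutes with the finite map $\vphi$, each
$\psi^j(C)$ is an irreducible component of $\vphi^{-n_0}(\psi^j(C_{n_0}))$.
There are only finitely many such components as $j$ varies. Hence $C$ is
$\psi$-preperiodic, and (1) fails.

Suppose that $f$ and $g$ are exceptional. By a coset we mean a coset of a
one-dimensional subtorus of $\Gm^2$. By \eqref{eq:exc}, each of $\Psi_f,\Psi_g$
is either affine or the quotient of $\Gm$ by an involution
$z\mapsto\gamma^2/z$. Thus $\pi\colon\Gm^2\to\im\pi$ is the quotient by a
finite group which takes cosets to cosets, and $\im\pi$ is the complement of
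finitely many horizontal and vertical lines. By Proposition \ref{prop:param},
$\pi$ maps the coset $\{(z^k,\theta z^l):z\in\C^*\}$ into, and hence onto, the
irreducible curve $C_{n_0}\cap\im\pi$. So $\pi^{-1}(C_{n_0})$ is a finite union
of cosets. The isogeny $\rho=(z^d,z^e)$ satisfies $\pi\circ\rho=\vphi\circ\pi$,
which gives
\[
\pi^{-1}(C)\subset\rho^{-n_0}\bigl(\pi^{-1}(C_{n_0})\bigr).
\]
The right side is again a finite union of cosets, and the left side is a
non-empty curve because $C$ is ample. Any irreducible component $Z$ of
$\pi^{-1}(C)$ is therefore a coset, and $\pi(Z)=C\cap\im\pi$. Hence $C$ is
weakly $(f,g)$-special, and (2) fails.
\end{proof}

\end{document}
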